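\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Real analyticity for expanding rational semigroups]
{An Elementary Proof of Real Analyticity of Hausdorff Dimension
for Expanding Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational semigroups, expanding semigroups, Julia set,
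Hausdorff dimension, Bowen parameter, topological pressure, normal families}

\begin{abstract}
Sumi and Urba\'nski proved that the Bowen parameter of an analytic family of
expanding rational semigroups is real-analytic and plurisubharmonic, and that
so is the Hausdorff dimension of the Julia set under the open set condition.
We give a short proof of their theorems in full. The sums over preimages that
compute the pressure extend to complex parameters, and we show that they have
no zeros in a fixed ball. Montel's theorem then gives analyticity, and Jensen's
inequality gives plurisubharmonicity. The proof of analyticity needs no
conjugacy between Julia sets, no eigenfunction or spectral gap, and no
perturbation theory of spectra.
\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020). Primary 37F35;
Secondary 37D35.

\section{Introduction}

Non-constant rational maps of the Riemann sphere $\oc$ generate, under
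composition, a {\bf rational semigroup}. The dynamical study of these
semigroups began with Hinkkanen and Martin \cite{HM} and with Ren and his
collaborators \cite{GR}. When there are finitely many generators, the Julia set
is the union of its preimages under them, so the subject contains both the
iteration of one rational map and the theory of planar self-similar sets. Sumi
associated a skew product with the generators \cite{S1} and developed its
thermodynamic formalism in the expanding case \cite{S2}. The zero of the
resulting pressure function is the {\bf Bowen parameter}. It equals the
Hausdorff dimension of the Julia set if the open set condition holds.

In this paper we reprove the theorem of Sumi and Urba\'nski \cite{SU} that the
Bowen parameter is real-analytic and plurisubharmonic in analytic families.
Results of this type originate with Ruelle \cite{Ru}, who treated hyperbolic
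rational maps by means of zeta functions; see also Pollicott \cite{Po}. The
proof in \cite{SU} belongs to a second line of work (\cite{Z,UZ}). It constructs
H\"older conjugacies between the Julia sets by shadowing, shows that they move
holomorphically, builds a holomorphic family of operators on a H\"older space,
and applies the Ruelle--Perron--Frobenius and Kato--Rellich theorems. A third
method is due to Rugh \cite{R1}. He obtains the pressure from a hyperbolic fixed
point of a map acting on a cone of holomorphic functions, and applies an
implicit function theorem in a Banach space. His theory of complex cones
\cite{R2}, continued by Dubois \cite{Du}, yields spectral gaps for complex
operators. Each method first finds a simple zero, a simple eigenvalue or an
attracting fixed point, and then follows it as the parameter varies.

We omit that stage altogether. The pressure is the growth rate of certain finite
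sums $Y_n$ over preimages, and it is enough to know that their complex
extensions do not vanish in a ball independent of $n$. Two short arguments give
this. First, we cover the Julia set by small discs and keep only a closed class
in the graph of inverse branches. Montel's theorem shows that the discs we keep
still cover the Julia sets of all nearby semigroups. This replaces both
structural stability and topological exactness (Proposition~\ref{model}).
Second, for a suitable real cone $\CC$, the error made by moving to a complex
parameter is absorbed by turning $\CC+i\CC$ through a small angle
(Lemma~\ref{zerofree}). No projective metric is introduced, and no convergence
of the iterates of the operator is proved or used.

Several ingredients are borrowed. The passage from absence of zeros to
analyticity is that of Yang and Lee \cite{YL}. The closest earlier work is
Rugh's: the doubling of variables in Section~\ref{PF} is his mirror extension
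\cite{R1}, the complex multiples of $\CC+i\CC$ form his canonical
complexification of $\CC$, and the invariance proved in Lemma~\ref{zerofree} is
a weak, qualitative relative of his dominated cone contraction theorem
\cite{R2}. We prove the little we need directly. Graph directed systems
(\cite{MU}) and closed classes of finite Markov chains are standard. Our use of
Jensen's inequality is a finite version of the variational argument in
\cite{SU}, which for a single map goes back to Ransford \cite{Ra}.

The paper closes with two examples that mark the limits of the argument.

\section{Preliminaries and the main results}

This section fixes the notation, which is mostly that of \cite{SU}, and states
the theorems. They are proved in Section~\ref{Real}. We write $D(x,r)$ for a
Euclidean disc, $\D=D(0,1)$, $\|g'\|$ for the norm of a derivative in the
spherical metric, and $\HD$ for Hausdorff dimension.

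\begin{dfn}
Let $f=(f_1,\dots,f_s)$ be a tuple of non-constant rational maps, and let
$G=\langle f_1,\dots,f_s\rangle$ be the semigroup they generate. The
{\bf Julia set} $J(G)$ consists of the points near which $G$ is not normal. For
a word $\om\in\{1,\dots,s\}^n$ put $|\om|=n$ and
$f_\om=f_{\om_n}\circ\dots\circ f_{\om_1}$. Let $\sigma$ be the shift on
$\Sigma_s=\{1,\dots,s\}^\N$. The {\bf skew product} is
\[
\tilde f:\Sigma_s\times\oc\to\Sigma_s\times\oc,\qquad
\tilde f(\tau,x)=(\sigma\tau,f_{\tau_1}(x)).
\]
Its Julia set $J(\tilde f)$ is the closure of the set of $(\tau,x)$ such that
$\{f_{\tau_n}\circ\dots\circ f_{\tau_1}\}_{n\ge1}$ is not normal near $x$. We put
$(\tilde f^n)'(\tau,x)=(f_{\tau_n}\circ\dots\circ f_{\tau_1})'(x)$.
\end{dfn}

\begin{fact}[{\cite[Proposition 3.2]{S1}}]\label{basic}
The set $J(\tilde f)$ is completely invariant under $\tilde f$, and its
projection to $\oc$ is $J(G)$.
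\end{fact}

\begin{dfn}[\cite{S2}]
We call $G$ {\bf expanding} if $J(G)\neq\emptyset$ and there are $C>0$ and
$\eta>1$ with $\|(\tilde f^n)'\|\ge C\eta^n$ on $J(\tilde f)$ for all $n\ge1$. In
that case $P(t,f)$, $t\in\R$, denotes the topological pressure of
$-t\log\|\tilde f'\|$ for the map $\tilde f|_{J(\tilde f)}$. The function
$P(\cdot,f)$ has exactly one zero \cite[Theorem 1.1]{S2}, the
{\bf Bowen parameter} $\delta(f)$.
\end{dfn}

\begin{dfn}
Let $\Lambda$ be a finite dimensional complex manifold. Suppose that
$f_\la=(f_{\la,1},\dots,f_{\la,s})$, $\la\in\Lambda$, are tuples as above, that
each map $(\la,z)\mapsto f_{\la,j}(z)$ is holomorphic from $\Lambda\times\oc$ to
$\oc$, and that each $G_\la=\langle f_{\la,1},\dots,f_{\la,s}\rangle$ is
expanding. Then $\{G_\la\}_{\la\in\Lambda}$ is an {\bf analytic family of
expanding rational semigroups}.
\end{dfn}

\begin{dfn}
The tuple $f$ satisfies the {\bf open set condition} if, for some non-empty open
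$O\subset\oc$, the sets $f_1^{-1}(O),\dots,f_s^{-1}(O)$ are pairwise disjoint
subsets of $O$.
\end{dfn}

An upper semicontinuous function $\psi$ with values in $[-\infty,\infty)$ is
plurisubharmonic if it is subharmonic along every holomorphic disc; $-\psi$ is
then plurisuperharmonic. As in \cite{SU}, the constant $-\infty$ is allowed. We
read $1/0=+\infty$ and $\log0=-\infty$.

\begin{thm}[{\bf Theorem A} of \cite{SU}]
For every analytic family $\{G_\la\}_{\la\in\Lambda}$ of expanding rational
semigroups the following hold.
\begin{itemize}
\item[(a)] $P(t,f_\la)$ is real-analytic in $(t,\la)\in\R\times\Lambda$, and
plurisubharmonic in $\la$ for each fixed $t$.
\item[(b)] $\delta(f_\la)$ is real-analytic on $\Lambda$.
\item[(c)] $1/\delta(f_\la)$ is plurisuperharmonic, and $\delta(f_\la)$ and
$\log\delta(f_\la)$ are plurisubharmonic.
\end{itemize}
\end{thm}

\begin{thm}[{\bf Theorem B} of \cite{SU}]
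If, in addition, every $f_\la$ satisfies the open set condition, with an open
set that may depend on $\la$, then {\rm(b)} and {\rm(c)} hold with
$\HD(J(G_\la))$ in place of $\delta(f_\la)$.
\end{thm}

Theorem B is deduced from Theorem A, exactly as in \cite{SU}, by means of
Sumi's version of Bowen's formula. That formula concerns a single semigroup and
plays no part in the proof of Theorem A.

\begin{fact}[{\cite[Theorem 1.2]{S2}}]\label{bowen}
If $G=\langle f_1,\dots,f_s\rangle$ is expanding and $f$ satisfies the open set
condition, then $\HD(J(G))=\delta(f)$.
\end{fact}

\section{Expandingness}

Here we record two routine consequences of the definition. Let $G$ be expanding
and put $J=J(G)$. If $f_\om(y)=x\in J$, choose $(\tau,x)\in J(\tilde f)$. Then
$(\om\tau,y)\in J(\tilde f)$ by Fact~\ref{basic}. Hence
\begin{equation}\label{exp}
f_\om^{-1}(J)\subset J\qquad\text{and}\qquad
\|f_\om'\|\ge C\eta^{|\om|}\ \text{ on }f_\om^{-1}(J).
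\end{equation}
It follows that $J\neq\oc$. Otherwise some iterate of $f_1$ would expand the
spherical metric everywhere; having no critical points it would be a bijection,
and a bijection cannot increase the area of $\oc$. Conjugation by a rotation
does not change the pressure, so we assume that $\infty\notin J$.

\begin{lem}\label{branches}
There are $R>0$, $A\ge1$ and $\theta\in(0,1)$ such that, for every $x\in J$ and
every word $\om$, the map $f_\om$ has $\deg f_\om$ holomorphic inverse branches
$g:D(x,R)\to\C$, and each satisfies $|g'|\le A\theta^{|\om|}$.
\end{lem}

\begin{proof}
The spherical and Euclidean metrics are comparable on $J$. So by \eqref{exp}
there is $q$ with $|f_\om'|\ge4$ on $f_\om^{-1}(J)$ whenever $|\om|=q$, and $J$
contains no critical value of any $f_\om$. By compactness there are $R$ and $A_0$
such that, for $x\in J$ and $|\om|\le q$, all branches exist on $D(x,R)$ and
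satisfy $|g'|\le A_0$, with $|g'|\le1/2$ when $|\om|=q$. In the latter case $g$
maps $D(x,R)$ into $D(g(x),R)$, and $g(x)\in J$. We may therefore compose
branches, which gives all branches for every $\om$, with
$|g'|\le A_02^{-\lfloor|\om|/q\rfloor}$.
\end{proof}

\begin{lem}\label{pressure}
For $t\in\R$ and $x\in J$ let
\[
Z_n(x)=\sum_{|\om|=n}\ \sum_{f_\om(y)=x}\|f_\om'(y)\|^{-t}.
\]
Then $P(t,f)=\lim_{n\to\infty}\frac1n\log\sup_JZ_n$.
\end{lem}

\begin{proof}
The limit exists because $\sup_JZ_n$ is submultiplicative. Give $X=J(\tilde f)$
the maximum of a standard metric on $\Sigma_s$ and the Euclidean metric on $J$.
Recall that the pressure is the limit, as $\eps\to0$, of the upper growth rate of
either the largest sum of $\|(\tilde f^n)'\|^{-t}$ over an $(n,\eps)$-separated
set, or the smallest such sum over an $(n,\eps)$-spanning set
\cite[\S9.1]{W}. For $(\tau,x)\in X$, the sum over $\tilde f^{-n}(\tau,x)$ is
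$Z_n(x)$.

The map $\tilde f$ is locally injective on the compact set $X$. So distinct
points with the same image are more than some $\eps_0>0$ apart, and every fibre
of $\tilde f^n$ is $(n,\eps_0)$-separated. Thus the limit is at most $P(t,f)$.

Conversely, given $\eps>0$, take a finite set $F\subset X$ whose open balls of
radius $\min(R,\eps/A)$ cover $X$. Let $(\om\tau,y)\in X$ with $|\om|=n$, and let
$(\tau',x')\in F$ be the centre of such a ball containing $(\tau,f_\om(y))$. Let
$g$ be the branch of $f_\om$ with $g(f_\om(y))=y$. By Lemma~\ref{branches}, the
orbits of $(\om\tau,y)$ and $(\om\tau',g(x'))$ stay $\eps$-close for $n$ steps.
So $\tilde f^{-n}(F)$ is $(n,\eps)$-spanning, and the sum over it is at most
$\#F\cdot\sup_JZ_n$. Thus the limit is at least $P(t,f)$.
\end{proof}

\section{Stability of inverse branches}

We now describe all semigroups close to a given one by a single finite system of
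contractions. Let $\{G_\la\}$ be an analytic family of expanding rational
semigroups. Take coordinates in $\C^d$ centred at an arbitrary point of
$\Lambda$, and rotate the sphere so that $\infty\notin J(G_0)$. A prime always
denotes the derivative in the dynamical variable.

\begin{prop}\label{model}
For every $\eps>0$ there are an integer $N\ge1$, a ball $B\subset\Lambda$ centred
at $0$, discs $D_j=D(x_j,r)$ for $1\le j\le m$, disjoint {\bf non-empty} finite
sets $E_{jk}$ for $1\le j,k\le m$, and holomorphic maps
\[
g_\al:B\times D_j\to D(x_k,r/10),\qquad\al\in E_{jk},
\]
with the following properties.
\begin{itemize}
\item[(a)] For $\la\in B$, the maps $g_\al(\la,\cdot)$, $\al\in\bigcup_kE_{jk}$,
list all the inverse branches on $D_j$ of the maps $f_{\la,\om}$ with $|\om|=N$.
Each word $\om$ contributes its $\deg f_{\la,\om}$ branches, once each.
\item[(b)] $|g_\al'|\le1/2$, and $g_\al'=\exp\ell_\al$ for a holomorphic function
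$\ell_\al$ with $|\ell_\al-\ell_\al(0,x_j)|\le\eps$ on $B\times D_j$.
\item[(c)] $J(G_\la)\subset U:=D_1\cup\dots\cup D_m$ for all $\la\in B$.
\end{itemize}
\end{prop}

\begin{proof}
{\sl A graph.} Apply Lemma~\ref{branches} to $f_0$. Each branch $g$ is univalent
on $D(x,R)$, so $|g''/g'|\le8/R$ on $D(x,R/2)$ by the Koebe--Bieberbach
inequality. With $r=\min(R/4,\eps R/16)$ this gives
\begin{equation}\label{koebe}
|\log g'(z)-\log g'(x)|\le\eps/2\qquad\text{for }|z-x|\le r.
\end{equation}
Choose $q$ with $A\theta^q\le1/40$, and a finite set $V\subset J(G_0)$ such that
the discs $D(y,r/40)$, $y\in V$, cover $J(G_0)$. For each $x\in V$, each word of
length $q$ and each of its branches $g$ on $D(x,R)$, draw one edge from $x$ to a
point $y\in V$ with $|g(x)-y|<r/40$. Then
$g(\overline D(x,r))\subset D(y,r/20)$. By composition, the paths of length $\nu$
from $x$ correspond bijectively to the pairs formed by a word of length $\nu q$
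and one of its branches on $D(x,r)$. The branch of a path ending at $y$ maps
$\overline D(x,r)$ into $D(y,r/20)$, with $|g'|\le1/40$.

{\sl A closed class.} Let $\Gamma_\nu(x)\neq\emptyset$ be the set of endpoints of
the paths of length $\nu$ from $x$. The $\Gamma_\nu$ are the powers of one
relation on a finite set, so they are eventually periodic in $\nu$, and we may
fix $\nu\ge1$ with $\Gamma_{2\nu}=\Gamma_\nu$. Choose $x$ so that
$I=\Gamma_\nu(x)$ has as few points as possible. For $y\in I$ we have
$\Gamma_\nu(y)\subset\Gamma_{2\nu}(x)=I$, and hence $\Gamma_\nu(y)=I$. Write
$I=\{x_1,\dots,x_m\}$, put $N=\nu q$, and let $E_{jk}$ be the set of paths of
length $\nu$ from $x_j$ to $x_k$. These sets are non-empty, and (a) holds at
$\la=0$.

{\sl Nearby parameters.} Let $|\om|=N$. If $B$ is small, then $f_{\la,\om}$ has no
critical value in $D(x_j,2r)$ for $\la\in B$. The proper map
$(\la,y)\mapsto(\la,f_{\la,\om}(y))$ is then an unbranched covering over the
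simply connected set $B\times D(x_j,2r)$. So the branches at $\la=0$ extend
holomorphically to that set, and the extensions are all the branches. As
$\la\to0$ they converge, with their derivatives, uniformly on $\overline{D_j}$.
After shrinking $B$ we obtain $g_\al(B\times D_j)\subset D(x_k,r/10)$, (a) and,
by \eqref{koebe}, (b).

{\sl The Julia sets.} Let $U'=\bigcup_j\overline D(x_j,r/10)$ and $\la\in B$. By
(a), $f_{\la,\om}^{-1}(U)\subset U'$ when $|\om|=N$. These maps therefore send
$\oc\setminus U'$ into its subset $\oc\setminus U$. So the maps $f_{\la,\om}$ with
$|\om|$ divisible by $N$ omit $U$ on $\oc\setminus U'$, and by Montel's theorem
they form a normal family there. Every element of $G_\la$ is one of them, or the
identity, followed by one of finitely many rational maps. Hence
$J(G_\la)\subset U'\subset U$.
\end{proof}

\section{Perron--Frobenius operators and their analytic extensions}\label{PF}

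The aim of this section is to extend the sums over preimages to complex
parameters and to show that they do not vanish. Fix $t_0\in\R$ and apply
Proposition~\ref{model} with $\eps=1/(20(|t_0|+1))$. Identify each $D_j$ with
$\D$ by $z\mapsto(z-x_j)/r$. This does not change derivatives, and now
$g_\al:B\times\D\to D(0,1/10)$. The functions
\[
\hat g_\al(\mu,w)=\overline{g_\al(\bar\mu,\bar w)},\qquad
\hat\ell_\al(\mu,w)=\overline{\ell_\al(\bar\mu,\bar w)}
\]
are holomorphic too. Our parameter is $\zeta=(t,\la,\mu)\in\C\times B\times B$.
We call it {\bf real} if $t\in\R$ and $\mu=\bar\la$, and we put
$\zeta_0=(t_0,0,0)$. For $(z,w)\in\D^2$ let
\[
W_\al(\zeta;z,w)=\exp\Bigl(\frac t2\bigl(\ell_\al(\la,z)
+\hat\ell_\al(\mu,w)\bigr)\Bigr),\qquad a_\al=|g_\al'(0,0)|^{t_0}.
\]
By Proposition~\ref{model}(b), the exponent differs from $\log a_\al$ by at most
$|t|\eps+|t-t_0|\,|\ell_\al(0,0)|$. This is less than $0.09$ on a small ball
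$\Omega$ centred at $\zeta_0$. Therefore
\begin{equation}\label{weight}
|W_\al-a_\al|\le a_\al/10\qquad\text{on }\Omega\times\D^2.
\end{equation}

Let $H$ be the space of tuples $u=(u_1,\dots,u_m)$ of bounded holomorphic
functions on $\D^2$, with the supremum norm. For $\zeta\in\Omega$ define
$\LL_\zeta:H\to H$ by
\[
(\LL_\zeta u)_j(z,w)=\sum_{k=1}^m\ \sum_{\al\in E_{jk}}
W_\al(\zeta;z,w)\,u_k\bigl(g_\al(\la,z),\hat g_\al(\mu,w)\bigr).
\]
Then $\|\LL_\zeta\|\le K:=\frac{11}{10}\sum_\al a_\al$. For fixed $u,j,z,w$ the
displayed expression is holomorphic in $\zeta$ and bounded by $K\|u\|$. If $\rho$
is the radius of $\Omega$, the Schwarz lemma on complex lines through $\zeta_0$
gives
\begin{equation}\label{cont}
\|\LL_\zeta-\LL_{\zeta_0}\|\le2K\|\zeta-\zeta_0\|/\rho.
\end{equation}

Let $H_\R$ consist of those $u\in H$ that are real at all points $(z,\bar z)$.
For real $\zeta$ we have $W_\al(\zeta;z,\bar z)=|g_\al'(\la,z)|^t$ and
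$\hat g_\al(\bar\la,\bar z)=\overline{g_\al(\la,z)}$, so $\LL_\zeta$ preserves
$H_\R$. With $u^*(z,w)=\overline{u(\bar w,\bar z)}$, the identity
$u=\frac{u+u^*}2+i\frac{u-u^*}{2i}$ shows that
\begin{equation}\label{split}
\text{every $u\in H$ equals $\phi+i\psi$ with $\phi,\psi\in H_\R$ and
$\|\phi\|,\|\psi\|\le\|u\|$.}
\end{equation}
Writing $0$ for the centre of $\D^2$, we define
\[
\CC=\{u\in H_\R:\ u_k(0)>0\text{ and }|u_k-u_k(0)|\le u_k(0)
\text{ on }\D^2\text{ for all }k\}.
\]
This set is closed under addition and under multiplication by positive numbers,
and it contains $\one=(1,\dots,1)$. Put $c=\frac1{24}\min_\al a_\al$.

\begin{lem}\label{cone}
Let $\zeta\in\Omega$ be real and let $u\in\CC$. Then
\begin{itemize}
\item[(a)] $\LL_\zeta u+v\in\CC$ for every $v\in H_\R$ with $\|v\|\le c\|u\|$;
\item[(b)] $c\|u\|\le(\LL_\zeta u)_j(z,\bar z)\le K\|u\|$ for all $j$ and $z\in\D$.
\end{itemize}
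\end{lem}

\begin{proof}
Put $M_j=\sum_k\sum_{\al\in E_{jk}}a_\al u_k(0)$. No $E_{jk}$ is empty, and
$\|u\|\le2\max_ku_k(0)$, so $M_j\ge12c\|u\|$. By the Schwarz lemma,
$|u_k-u_k(0)|\le u_k(0)/10$ on $D(0,1/10)^2$. Together with \eqref{weight} and
$1.1^2-1<1/4$, this gives
\[
|(\LL_\zeta u)_j-M_j|\le M_j/4\qquad\text{on }\D^2,
\]
and (b) follows. If $\|v\|\le c\|u\|\le M_j/12$, then $\phi=(\LL_\zeta u+v)_j$
satisfies $|\phi-M_j|\le M_j/3$. Hence $|\phi-\phi(0)|\le2M_j/3\le\phi(0)$, which
proves (a).
\end{proof}

Our sums over preimages are the numbers
\[
Y_n(\zeta)=(\LL_\zeta^n\one)_1(0).
\]
They are holomorphic in $\zeta\in\Omega$ and satisfy $|Y_n|\le K^n$. The next
lemma is the main step of the proof.

\begin{lem}\label{zerofree}
There is a ball $\Omega'\subset\Omega$ centred at $\zeta_0$ on which none of the
functions $Y_n$, $n\ge1$, has a zero.
\end{lem}

\begin{proof}
Put $T=\LL_{\zeta_0}$ and $\kappa=c/(2K)<1$. By \eqref{cont} we can choose
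$\Omega'$ so that $\|\LL_\zeta-T\|\le\kappa c/8$ on it. Fix $\zeta\in\Omega'$.

\smallskip\noindent
{\bf Claim.} If $u,v\in\CC$, then one of the two elements
$(1\pm i\kappa)\LL_\zeta(u+iv)$ belongs to $\CC+i\CC$.

\smallskip
Suppose that $\|v\|\le\|u\|$. By \eqref{split},
\[
(1+i\kappa)(\LL_\zeta-T)(u+iv)=\phi+i\psi,
\]
where $\phi,\psi\in H_\R$ have norm at most $\kappa c\|u\|/2$. Thus
\[
(1+i\kappa)\LL_\zeta(u+iv)
=\bigl[Tu+(\phi-\kappa Tv)\bigr]+i\bigl[Tv+\kappa(Tu+\psi/\kappa)\bigr].
\]
Both $\phi-\kappa Tv$ and $\psi/\kappa$ have norm at most $c\|u\|$. By
Lemma~\ref{cone}(a), the elements $Tu+(\phi-\kappa Tv)$, $Tv$ and $Tu+\psi/\kappa$
lie in $\CC$, and so do both brackets. If $\|u\|\le\|v\|$, we use $1-i\kappa$
instead. The brackets become $Tu+\kappa(Tv+\phi/\kappa)$ and
$Tv+(\psi-\kappa Tu)$, with $\|\phi\|,\|\psi\|\le\kappa c\|v\|/2$, and the same
reasoning applies. The claim is proved.

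Now $(1+i)\one\in\CC+i\CC$. By induction, each $\LL_\zeta^n\one$ is a non-zero
complex multiple of some $u+iv$ with $u,v\in\CC$. Since $u_1(0)+iv_1(0)$ has
positive real part, $Y_n(\zeta)\neq0$.
\end{proof}

\section{Real analyticity of Bowen parameters and Hausdorff
dimensions}\label{Real}

We can now prove the two theorems. The notation of Section~\ref{PF} remains in
force. Recall that the origin of $\Lambda$ and the number $t_0$ were arbitrary.

\begin{proof}[Proof of Theorem A]
{\sl Step 1: the pressure is the growth rate of $Y_n$.} Let
$\zeta=(t,\la,\bar\la)\in\Omega$ be real. Regard $E_{jk}$ as a set of edges from
$j$ to $k$, and for a path $\gamma=\al_1\dots\al_n$ put
$g_\gamma(\la,\cdot)=g_{\al_n}(\la,\cdot)\circ\dots\circ g_{\al_1}(\la,\cdot)$. By
the chain rule and Proposition~\ref{model}(a),
\begin{equation}\label{sum}
(\LL_\zeta^n\one)_j(z,\bar z)=\sum_\gamma|g_\gamma'(\la,z)|^t
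=\sum_{|\om|=nN}\ \sum_{f_{\la,\om}(y)=x_j+rz}|f_{\la,\om}'(y)|^{-t},
\end{equation}
where $\gamma$ runs over the paths of length $n$ from $j$. We have
$\LL_\zeta^{n-1}\one\in\CC$ by Lemma~\ref{cone}(a). So by Lemma~\ref{cone}(b), all
the numbers \eqref{sum} are within a factor $K/c$ of $Y_n(\zeta)$. The points
$x_j+rz$ and $y$ lie in the bounded set $U$. Hence passing to spherical
derivatives changes \eqref{sum} by a factor bounded independently of $n$. Since
$\emptyset\neq J(G_\la)\subset U$, Lemma~\ref{pressure} applied to $f_\la$ gives
\begin{equation}\label{limit}
P(t,f_\la)=\lim_{n\to\infty}\frac1{nN}\log Y_n(t,\la,\bar\la).
\end{equation}

{\sl Step 2: the pressure is real-analytic.} By Lemma~\ref{zerofree}, $Y_n$ has a
holomorphic $nN$-th root $F_n$ on $\Omega'$ with $F_n(\zeta_0)>0$. The real
parameters in $\Omega'$ form a convex set on which $Y_n>0$, so $F_n>0$ on that
set. Moreover $|F_n|\le K^{1/N}$. By Montel's theorem, a subsequence of $(F_n)$
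converges to a holomorphic function $F$ on $\Omega'$. By \eqref{limit},
\[
\exp P(t,f_\la)=F(t,\la,\bar\la).
\]
Thus $P(t,f_\la)$ is real-analytic near $(t_0,0)$, and hence on
$\R\times\Lambda$.

{\sl Step 3: a supporting inequality.} For a path $\gamma$ of length $n$ from the
vertex $1$, put
\[
h_\gamma(\la)=-\frac1{nN}\log|g_\gamma'(\la,0)|,\qquad
p_\gamma=\frac{|g_\gamma'(0,0)|^{t_0}}{Y_n(\zeta_0)}.
\]
The $p_\gamma$ sum to $1$. The $h_\gamma$ are pluriharmonic on $B$, and by
Proposition~\ref{model}(b) they are uniformly bounded and at least $(\log2)/N$.
So a subsequence of the averages $\chi_n=\sum_\gamma p_\gamma h_\gamma$ converges
locally uniformly to a pluriharmonic function $\chi>0$. By Jensen's inequality,
\begin{align*}
\frac{Y_n(t,\la,\bar\la)}{Y_n(\zeta_0)}
&=\sum_\gamma p_\gamma\exp\bigl(nN(t_0h_\gamma(0)-th_\gamma(\la))\bigr)\\
&\ge\exp\bigl(nN(t_0\chi_n(0)-t\chi_n(\la))\bigr).
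\end{align*}
Using \eqref{limit} we obtain, for $(t,\la)$ near $(t_0,0)$,
\begin{equation}\label{support}
P(t,f_\la)\ge P(t_0,f_0)+t_0\chi(0)-t\chi(\la),
\end{equation}
with equality at $(t_0,0)$.

{\sl Step 4: conclusion.} Suppose that a continuous function has, near each
point, a plurisubharmonic minorant that agrees with it at that point. Then it
satisfies the local sub-mean value inequality along holomorphic discs, so it is
plurisubharmonic. By \eqref{support} with $t=t_0$, this applies to
$\la\mapsto P(t_0,f_\la)$. This completes the proof of (a).

With $\la=0$, \eqref{support} shows that $\partial_tP(t_0,f_0)=-\chi(0)<0$. Hence
$\partial_tP<0$ everywhere, and the real-analytic implicit function theorem gives
(b).

By Lemma~\ref{pressure}, $P(0,f_\la)=\log\sum_j\deg f_{\la,j}$, which is locally
constant in $\la$. On a component of $\Lambda$ where it vanishes we have
$\delta(f_\la)\equiv0$, and (c) is trivial. Elsewhere $\delta(f_\la)>0$. Take
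$t_0=\delta(f_0)$ and put $b=t_0\chi(0)>0$. For $\la$ near $0$ we may substitute
$t=\delta(f_\la)$ in \eqref{support}. This gives
\[
\delta(f_\la)\ge\frac b{\chi(\la)},\qquad
-\frac1{\delta(f_\la)}\ge-\frac{\chi(\la)}b,\qquad
\log\delta(f_\la)\ge\log b-\log\chi(\la),
\]
with equality at $\la=0$. Each right-hand side is a convex function of the
pluriharmonic function $\chi$, and so is plurisubharmonic. Therefore the three
left-hand sides are plurisubharmonic, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Fact~\ref{bowen}, $\HD(J(G_\la))=\delta(f_\la)$ for every $\la\in\Lambda$. Now
apply Theorem A.
\end{proof}

\section{Examples}

The first example shows that sums over preimages can vanish at complex
parameters, so that a statement like Lemma~\ref{zerofree} has to be local.

\begin{ex}
Let $f=(z^2,z^3)$. The Julia set is the unit circle, and on it
$Z_n=(2^{1-t}+3^{1-t})^n$. Thus $P(t,f)=\log(2^{1-t}+3^{1-t})$ for real $t$, while
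every $Z_n$ vanishes at $t=1+\pi i/\log(3/2)$.
\end{ex}

The second shows why we passed to a closed class in Proposition~\ref{model}.

\begin{ex}
Take two copies of $\D$ with no edges between them. Let the only map on the first
be $z\mapsto e^{\la}z/20$ and the only map on the second be
$z\mapsto e^{-\la}z/20$, for small $\la\in\C$. The sum of $|g_\gamma'|^t$ over all
paths of length $n$ has growth rate $-t\log20+|t\operatorname{Re}\la|$, which is
not analytic. For an expanding rational semigroup this cannot happen, because one
closed class already covers the whole Julia set.
\end{ex}

\end{document}
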